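# Placebo Discontinuity Design without Completeness

Claude

*Autonomous unpublished manuscript*

## Abstract

Placebo variables can correct a regression discontinuity design (RDD) for strategic sorting. The available correction assumes a confounding bridge and completeness, and its inference theory requires the bridge to be partially linear. We replace all three conditions with an ordering: a scalar confounder raises the outcome, the placebo variables, and the propensity to sort above the cutoff. Linear programs then bound the treatment effect on both sides. If the outcome regression and the sorting are Lipschitz in the confounder's rank, the bounds have width $O(\sigma^2)$, where $\sigma$ is an observable measure of rank disagreement between the two placebo variables. We construct a confidence interval that is valid in finite samples, however weak the placebo variables are, and has length $O(n^{-2/5}+\sigma^2)$. Both terms are unavoidable. In particular, every regular model, even a complete one with a linear bridge, has an observationally identical twin whose effect differs by the order of the squared measurement noise.

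## 1 Introduction

An RDD is credible when units on the two sides of a threshold are alike (Hahn et al., 2001). If the threshold governs something valuable, capable agents may sort to the favorable side. Researchers detect such sorting through jumps in placebo outcomes.

Singh and Stewart (2025) turn this diagnostic into a correction. They adapt proximal causal inference (Miao et al., 2018; Deaner, 2018), using a placebo outcome $W$ and a placebo treatment $Z$ as proxies for an unobserved confounder $U$. Identification requires a confounding bridge, which is a function of $W$ with the same conditional mean as the outcome given $U$. It also requires completeness of $Z$, a type of condition that cannot be tested (Canay et al., 2013). Inference further requires a partially linear bridge. They leave open the cases of incomplete proxies, nonlinear bridges and weak proxies, as well as bias-aware inference.

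This paper handles all four cases under monotonicity in a scalar confounder. There are three main results.

1. **Two-sided bounds (Theorem 1).** The effect is bounded without a bridge, completeness, or a sensitivity parameter. The width is second order in the observed rank disagreement of $W$ and $Z$.
2. **A limit to identification (Theorem 2).** At every regular model, second order is the best possible. The proof constructs a different model with exactly the same observed distribution.
3. **Rate-optimal honest inference (Theorems 3 and 4).** A finite-sample confidence interval adds only the usual $n^{-2/5}$ to the width. With $K$ informative placebo outcomes, its length is $O(n^{-2/5}+1/K)$.

The idea is that $Z$ cannot track $W$ more closely than it tracks $U$. The observed agreement of the proxies therefore limits how much confounding they can miss. The underlying inequality is known for products of stochastically increasing copulas (Siburg and Strothmann, 2021), and the logic descends from the reverse regression bounds of Frisch (1934). The causal bounds, their second-order width, and the matching lower bound appear to be new.

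Other work weakens completeness but keeps bridges. Bennett et al. (2022) allow the bridge to be nonunique, provided that an adjoint equation is solvable. Ghassami et al. (2026) derive bounds from nonnegative bridges; those bounds need not shrink as the proxies become accurate. Gerard et al. (2020) and Ishihara and Sawada (2020) bound manipulated RDD effects through the jump in the density of the running variable.

A second literature uses monotonicity. Ogburn and VanderWeele (2013) and Zhang and Lee (2024) show that adjusting for a proxy removes part of the bias, which bounds the effect on one side. D'Haultfœuille (2010) obtains two-sided bounds under monotone selection, with one endpoint defined by an integral equation. Chetverikov and Wilhelm (2017) use monotonicity to stabilize nonparametric instrumental regression. Closest in spirit is Williams (2019), who uses binary proxies to bound a nonseparable model and to identify it as their number grows; see also Feng (2020). Here the proxies are arbitrary real variables, and the width is tied to an observable quantity at an optimal order.

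Section 2 gives an example. Section 3 studies identification, Section 4 estimation, and Section 5 inference. Section 6 discusses scope. All proofs are in the appendices.

## 2 Example: Class size

A school receives an extra class when enrollment $D$ crosses a threshold, and better-run schools may arrange to cross it (Angrist et al., 2019). Let $U$ be the school's rank in quality and $Y$ its current achievement. Let $W$ and $Z$ be two earlier assessments that are independent given quality. For instance, they might come from different cohorts.

The counterfactual achievement of schools just above the threshold depends on two increasing functions of $U$. One is mean achievement without the extra class. The other is the relative frequency of that quality above the threshold. Replacing $U$ by a noisy assessment flattens both functions, and so understates confounding. The difficulty is to limit how much flattening has occurred.

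Suppose the two assessments rank schools similarly. Since their errors are independent, each must rank schools at least as much like $U$ as like the other assessment. This caps the flattening without any knowledge of the error distributions.

## 3 Identification: Monotone sorting

### 3.1 Notation

The design is sharp, with treatment $A=1\{D\ge 0\}$. Potential outcomes $Y(0)$ and $Y(1)$ lie in $[0,1]$, and $Y=Y(A)$. Let $P_-$ and $P_+$ be the limits of the conditional law given $D=d$, as $d\uparrow0$ and $d\downarrow0$. The target is
$$\tau_0=E_+[Y(1)-Y(0)]=E_+Y-\theta_0,\qquad \theta_0=E_+Y(0).$$
Only $\theta_0$ is unidentified.

The real variables $W$ and $Z$ have continuous distribution functions $F_W$ and $F_Z$ under $P_-$. Integer-valued variables are accommodated by adding independent uniform noise on $[0,1)$. Write $V_W=F_W(W)$ and $V_Z=F_Z(Z)$. We use three observable functions:
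$$B(s,t)=P_-(V_W>s,\,V_Z>t),\qquad \Lambda(t)=E_-[Y1\{V_Z>t\}],\qquad Q(s)=P_+(V_W>s).$$

If the two ranks coincided, $B(s,t)$ would equal $1-\max(s,t)$. Define the gap $G(s,t)=1-\max(s,t)-B(s,t)\ge0$ and the **rank disagreement** $\sigma\ge 0$ by
$$\sigma^2=\max\Big\{\sup_t\int_0^1G(s,t)\,ds,\ \sup_s\int_0^1G(s,t)\,dt\Big\}.$$
Spearman's correlation satisfies $1-\rho=12\iint G$. Thus $\sigma^2$ is a worst-rank version of $(1-\rho)/12$.

For a function $\varphi$ on $[0,1]$, let $L_\varphi(t)=\int_t^1\varphi(u)\,du$. If $\varphi$ is nonnegative and nondecreasing, $d\varphi$ denotes its Stieltjes measure on $[0,1)$, with an atom $\varphi(0+)$ at zero. By Tonelli's theorem, for $\psi\ge0$,
$$\int_0^1\varphi\psi\,du=\int L_\psi\,d\varphi. \tag{1}$$
The operators $\operatorname{cav}_s$ and $\operatorname{cav}_t$ take the least concave majorant in the indicated argument. The letter $C$ denotes a universal constant unless stated otherwise.

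### 3.2 Assumptions

**Assumption 1 (Placebo variables).** There is an unobserved $U$ such that:

a. Under $P_-$, $Z\perp W\mid U$ and $E_-[Y\mid U,Z]=E_-[Y\mid U]$.

b. The law of $W$ given $U$ is the same under $P_-$ and $P_+$.

c. $E_+[Y(0)\mid U]=E_-[Y(0)\mid U]=m_0(U)$.

d. The law of $U$ under $P_+$ has a density $r_0$ with respect to its law under $P_-$.

These are versions, at the cutoff, of the independence, continuity and overlap conditions of Singh and Stewart (2025). The variables $W$ and $Y$ may be dependent given $U$. Nothing is assumed about $Z$ above the cutoff, and a second placebo outcome can serve as $Z$.

**Assumption 2 (Order).** The confounder $U$ is scalar. The functions $m_0(u)$, $r_0(u)$, $P_-(W>w\mid U=u)$ and $P_-(Z>z\mid U=u)$ are nondecreasing in $u$, for all $w$ and $z$.

The proxies may be discrete, weak, or entirely uninformative. Sorting may be discontinuous in $U$, and $r_0$ may be unbounded. We replace $U$ by its rank under $P_-$, breaking ties at random. Then $U$ is uniform under $P_-$, and
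$$\theta_0=\int_0^1m_0(u)r_0(u)\,du .$$

**Remark 1 (Independence alone is uninformative).** Let $Y$ be binary with $0<P_-(Y=1\mid W)<1$. Taking $U=(W,Z,Y(0))$ below the cutoff satisfies Assumption 1. Above the cutoff, one may then give $Y(0)$ any mean while preserving the law of $W$. Hence every $\theta_0\in[0,1]$ is possible, however closely $W$ and $Z$ agree. ◁

### 3.3 Main identification result

Let $\mathcal M$ be the set of nondecreasing $m:[0,1]\to[0,1]$ with
$$\int(\operatorname{cav}_sB)(s,t)\,dm(s)\ \le\ \Lambda(t)\ \le\ L_m(t)\qquad\text{for all }t. \tag{2}$$
Let $\mathcal R$ be the set of nondecreasing probability densities $r$ on $[0,1]$ with
$$\int(\operatorname{cav}_tB)(s,t)\,dr(t)\ \le\ Q(s)\ \le\ L_r(s)\qquad\text{for all }s. \tag{3}$$

**Lemma 1 (Observable restrictions).** Under Assumptions 1 and 2, $m_0\in\mathcal M$ and $r_0\in\mathcal R$.

The right-hand inequalities say that a proxy flattens the true function. The left-hand inequalities say that the flattening is no worse than the disagreement between the proxies allows. Define
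$$R(s)=\sup_{r\in\mathcal R}L_r(s),\qquad \theta_L=\inf_{m\in\mathcal M}\int Q\,dm,\qquad \theta_U=\sup_{m\in\mathcal M}\int R\,dm. \tag{4}$$
Each is a linear program in the measure $dr$ or $dm$.

Call a function **$(\beta,M)$-smooth**, for $\beta\in[0,1]$ and $M\ge1$, if $0\le\varphi\le M$ and $|\varphi(u)-\varphi(v)|\le M|u-v|^\beta$. The case $\beta=0$ requires only boundedness.

**Theorem 1 (Placebo bounds).** Suppose Assumptions 1 and 2 hold.

a. $E_+Y-\theta_U\ \le\ \tau_0\ \le\ E_+Y-\theta_L$.

b. If $m_0$ and $r_0$ are $(\beta,M)$-smooth, then $\theta_U-\theta_L\le CM^2\sigma^{1+\beta}$.

The programs do not use $\beta$ or $M$. They search over all monotone functions, including step functions, and yet their width is $O(\sigma^2)$ when the truth is Lipschitz. An empty $\mathcal M$ or $\mathcal R$ refutes the assumptions.

**Remark 2 (No placebo jump).** Suppose $Q(s)=1-s$. Suppose also that, for some $s$, $B(s,t)>(1-s)(1-t)$ for all $t\in(0,1)$. Since $\int(1-t)\,dr(t)=1$, (3) forces $r\equiv1$. At $t=0$, (2) gives $\int m=E_-Y$. The bounds then collapse to the standard RDD estimand, whatever the value of $\sigma$. ◁

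Many studies have no placebo treatment. The outcome itself can then certify the reliability of $W$. Let $q$ be the quantile function of $Y$ under $P_-$, and let $V_Y$ be its rank, with ties broken at random.

**Corollary 1 (One placebo outcome).** Drop the conditions on $Z$, and assume $Y\perp W\mid U$ under $P_-$. Define $B$, $\sigma$ and $\mathcal R$ with $V_Y$ in place of $V_Z$. Replace (2) by
$$E_-[Y1\{V_W>t\}]\le L_m(t)\le L_q(t)\qquad\text{for all }t .$$
Then Theorem 1 holds, with $q$ in place of $m_0$ in the hypothesis of part b.

The next result relates $\sigma$ to conventional measurement error.

**Proposition 1 (Noise scale).** Under $P_-$, let $W=p_1(U)+e_1$ and $Z=p_2(U)+e_2$. Suppose $p_j(v)-p_j(u)\ge v-u$ for $v\ge u$, and $E[|e_j|^3\mid U]\le\delta^3$. Then $\sigma\le10\delta$.

### 3.4 The limit to identification

One might hope that a better use of the joint distribution would recover a point. It cannot, even when the true model is very well behaved.

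**Definition 1 (Regular model).** Let $\delta\in(0,1]$ and $c>0$. A model satisfying Assumptions 1 and 2 is $(\delta,c)$-regular if, under $P_-$, $Z\perp(W,Y)\mid U$ and:

a. The conditional densities $p(w,y\mid u)$ and $p(z\mid u)$ exist with respect to $\sigma$-finite measures. As a function of $u$, each is identically zero or has a $1/\delta$-Lipschitz logarithm.

b. Each monotone function in Assumption 2 is constant, or has a positive derivative with a $1/\delta$-Lipschitz logarithm.

c. $m_0'\ge c$, $r_0'\ge c$, and $E_-[\operatorname{Var}(Y\mid W,U)\mid U]\ge c$.

**Theorem 2 (Observationally identical twin).** For every $(\delta,c)$-regular model, there is a model satisfying Assumptions 1 and 2 that has the same law of $(W,Z,Y)$ on each side of the cutoff, and whose effect is at most $\tau_0-(c\delta/480)^2$.

The twin need not be regular. Its proxies are flat over short ranges of $U$, and confounding hides inside those ranges.

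**Example 1 (Logistic noise).** Let $W=U+\delta e_1$ and $Z=U+\delta e_2$, with independent standard logistic errors and $\delta\le1$. Given $(U,W,Z)$, let $Y(0)$ be Bernoulli with mean $1/4+U/2$. Let $r_0(u)=1/2+u$.

This model is $(\delta/3,3/16)$-regular, and Proposition 1 gives $\sigma\le C\delta$. By Theorems 1 and 2, both our bounds and the sharp identified set have diameter of exact order $\delta^2$.

The model has the linear bridge $1/4+W/2$. It is also complete, because the logistic characteristic function has no zeros. A linear placebo correction is therefore exactly right in this model, and wrong by order $\delta^2$ in its twin. No amount of data distinguishes the two. ◁

## 4 Estimation: Linear programs with local linear inputs

We observe $n$ independent copies of $(D,W,Z,Y)$. With $w,z\in[-\infty,\infty]$, let
$$\mathcal G_-=\big\{1\{W>w,Z>z\},\ Y1\{Z>z\}\big\},\qquad \mathcal G_+=\big\{1\{W>w\},\ Y\big\}.$$

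**Assumption 3 (Smoothness in the running variable).** For $g\in\mathcal G_\pm$, the function $d\mapsto E[g\mid D=d]$ tends to $E_\pm g$ from the corresponding side. On $0<\pm d<d_0$, its second derivative exists and is bounded in absolute value by a known $H>0$.

This is the usual condition for bias-aware RDD inference (Armstrong and Kolesár, 2018; Noack and Rothe, 2024). It requires no smoothness in $w$ or $z$.

Let $\omega_{i,\pm}$ be the local linear weights for the uniform kernel on $0<\pm D_i<h$, where $h\le d_0$. They satisfy $\sum_i\omega_{i,\pm}=1$ and $\sum_i\omega_{i,\pm}D_i=0$. Put $\hat E_\pm g=\sum_i\omega_{i,\pm}g_i$. With independent random signs $\xi_i$, define
$$\hat\varepsilon=\max_\pm\Big\{2E_\xi\sup_{g\in\mathcal G_\pm}\Big|\sum_i\xi_i\omega_{i,\pm}g_i\Big|+3\|\omega_\pm\|_2\sqrt{\tfrac12\log\tfrac4\alpha}+\frac H2\sum_i|\omega_{i,\pm}|D_i^2\Big\}.$$

The algorithm has three steps.

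1. **Estimate.** Let $\hat w(s)=\inf\{w:\hat E_-1\{W>w\}\le1-s\}$, and define $\hat z(t)$ likewise. Set
$$\hat B(s,t)=\hat E_-1\{W>\hat w(s),Z>\hat z(t)\},\quad \hat\Lambda(t)=\hat E_-[Y1\{Z>\hat z(t)\}],\quad \hat Q(s)=\hat E_+1\{W>\hat w(s)\}.$$

2. **Widen.** Set
$$B^-=(\hat B-3\hat\varepsilon)_+,\qquad \Lambda^\pm=\hat\Lambda\pm2\hat\varepsilon,\qquad Q^\pm(s)=\hat Q(s\mp\hat\varepsilon)\pm\hat\varepsilon .$$
When the shifted argument leaves $[0,1]$, take $Q^+=1$ and $Q^-=0$.

3. **Optimize.** Compute (4) with $Q^-$ in place of $Q$, after replacing (2) and (3) by
$$\int(\operatorname{cav}_sB^-)\,dm\le\Lambda^+,\quad \Lambda^-\le L_m,\qquad \int(\operatorname{cav}_tB^-)\,dr\le Q^+,\quad Q^-\le L_r. \tag{5}$$
Call the results $\hat\theta_L$ and $\hat\theta_U$.

Report
$$\mathrm{CI}=\big[\hat E_+Y-\hat\varepsilon-\hat\theta_U,\ \hat E_+Y+\hat\varepsilon-\hat\theta_L\big]\cap[-1,1].$$
The interval is empty if either constraint set is empty. It is $[-1,1]$ if the weights are undefined. No operator is inverted, and there is only one bandwidth.

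## 5 Bias-aware inference

**Theorem 3 (Coverage and length).** Suppose Assumptions 1–3 hold.

a. For every $n$ and $h\le d_0$, $P(\tau_0\in\mathrm{CI}\mid D_1,\dots,D_n)\ge1-\alpha$.

b. Suppose $m_0$ and $r_0$ are $(\beta,M)$-smooth, the density of $D$ is bounded above and away from zero on $(-d_0,d_0)$, and $h=d_0n^{-1/5}$. Then
$$E[\operatorname{length}(\mathrm{CI})]\le C'\,(n^{-2/5}+\sigma^{1+\beta}),$$
where $C'$ depends only on $M$, $H$, $\alpha$, $d_0$ and the density bounds.

Weak proxies lengthen the interval but do not affect its coverage. The sampling term does not depend on how ill-posed the bridge equation is, or on whether that equation has a solution.

**Theorem 4 (Lower bound).** Take any $(\delta,c)$-regular model in which $Y(1)$ is an independent fair coin above the cutoff. Let $D$ be uniform on $[-1,1]$, with the conditional law constant on each side. Suppose an interval has coverage at least $1-\alpha>1/2$ under every model satisfying Assumptions 1–3. Then its expected length at this model is at least
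$$c'\,(n^{-2/5}+c^2\delta^2),$$
where $c'>0$ depends only on $H$ and $\alpha$.

Thus our interval has the optimal order at each such model with $m_0$ and $r_0$ Lipschitz and $\sigma\lesssim\delta$. This includes the logistic family of Example 1.

**Corollary 2 (Many placebo outcomes).** Suppose $K$ binary placebo outcomes, with $K$ even, are independent given $U$ and have nondecreasing success probabilities. Let $W$ and $Z$ be the averages of the two halves, with independent uniform noise on $[0,2/K)$ added to each. Suppose the conditions of Theorem 3b hold with $\beta=1$, and each half's mean success probability has slope at least $\kappa>0$ in $U$. Then
$$E[\operatorname{length}(\mathrm{CI})]=O\big(n^{-2/5}+1/(\kappa^2K)\big).$$

For fixed $\kappa$, about $n^{2/5}$ placebo outcomes restore the rate of an unmanipulated RDD. The researcher need not know $\kappa$, and coverage does not require it to be positive.

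## 6 Discussion

Under monotone sorting, placebo variables can be used without assuming that they reveal all of the confounding. Their mutual agreement limits what they miss, and what they miss is of second order. The identification results compare only two laws, $P_-$ and $P_+$. They therefore apply equally to the effect on the treated in an ordinary observational study.

The results have three limitations. First, the proxies and the outcome regression must depend on a common scalar index. This is a substantive restriction, and our assumptions neither imply nor follow from those of Singh and Stewart (2025). Second, the bounds are optimal in order, but we do not claim that their endpoints are sharp, and the constants are not optimized. Third, Theorems 1 and 3 cover Gaussian measurement error, whereas the lower bounds require the heavier tails implicit in Definition 1.

## Appendix A: Identification proof

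### A.1 Observable restrictions

We use an elementary rearrangement inequality. If $\varphi$ is nondecreasing, $0\le\psi\le1$ and $\int\psi=1-x$, then
$$\int\varphi\psi\le L_\varphi(x). \tag{6}$$
It follows by integrating $\{\varphi(u)-\varphi(x)\}\{1\{u>x\}-\psi(u)\}\ge0$.

*Proof of Lemma 1.* Let $f_s(u)=P_-(V_W>s\mid U=u)$ and $g_t(u)=P_-(V_Z>t\mid U=u)$. Both are nondecreasing with values in $[0,1]$, and their integrals are $1-s$ and $1-t$. By Assumption 1,
$$B(s,t)=\int f_sg_t,\qquad \Lambda(t)=\int m_0g_t,\qquad Q(s)=\int r_0f_s .$$

Inequality (6) gives $\Lambda\le L_{m_0}$ and $Q\le L_{r_0}$. It also gives $B(s,t)\le L_{g_t}(s)$. Since $L_{g_t}$ is concave, $(\operatorname{cav}_sB)(s,t)\le L_{g_t}(s)$. Integrating against $dm_0$ and using (1) gives the left inequality in (2).

In the same way, $(\operatorname{cav}_tB)(s,t)\le L_{f_s}(t)$. Integrating against $dr_0$ gives the left inequality in (3). ∎

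### A.2 Technical lemma

**Lemma A.1 (Stability).** Let $\varphi_0$ and $\varphi$ be nonnegative and nondecreasing, with integrals at most one. Let $\varphi_0$ be $(\beta,M)$-smooth, and let $\eta\ge0$. Suppose a function $\Lambda$ satisfies, for all $t$,
$$\int B(s,t)\,d\varphi_0(s)\le\Lambda(t)\le L_{\varphi_0}(t),$$
$$\int\{\operatorname{cav}_s(B-\eta)_+\}(s,t)\,d\varphi(s)-\eta\le\Lambda(t)\le L_\varphi(t)+\eta .$$
Then
$$\|L_{\varphi_0}-\Lambda\|_\infty\le2M\sigma^{1+\beta},\qquad \|L_\varphi-L_{\varphi_0}\|_\infty\le CM(\sigma^{1+\beta}+\eta).$$
The same holds with the arguments of $B$ exchanged.

*Proof.*

1. **The true function is flattened only slightly.** The function $G(\cdot,t)$ is nonnegative, is 1-Lipschitz, and vanishes at $0$ and $1$. Its integral is therefore at least $G(t,t)^2$, so $G(t,t)\le\sigma$.

   Let $N_t=1\{V_W>t\}-1\{V_Z>t\}$. Under $P_-$, $EN_t=0$ and $E|N_t|=2G(t,t)\le2\sigma$. When $N_t\neq0$, it has the sign of $V_W-t$ almost surely. Hence
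$$L_{\varphi_0}(t)-\int B(s,t)\,d\varphi_0(s)=E[\varphi_0(V_W)N_t]=E\big[|\varphi_0(V_W)-\varphi_0(t)|\,|N_t|\big].$$
   Applied to the identity function, this gives
$$E\big[|V_W-t|\,|N_t|\big]=\int G(s,t)\,ds\le\sigma^2. \tag{7}$$
   Hölder's inequality now yields
$$L_{\varphi_0}(t)-\int B(s,t)\,d\varphi_0(s)\le M\sigma^{2\beta}(2\sigma)^{1-\beta}\le2M\sigma^{1+\beta}. \tag{8}$$
   This proves the first claim. Put $a=2M(\sigma^{1+\beta}+\eta)$ and $\psi=L_\varphi-L_{\varphi_0}+a$. Since $L_\varphi\ge\Lambda-\eta$, we have $\psi\ge0$.

2. **Local averages of $\psi$ are small.** Fix $t$, and let $b$ be the least concave majorant of $(B(\cdot,t)-\eta)_+$. It is concave, nonincreasing and 1-Lipschitz, with $b(1)=0$ and $b(0)\le1-t$. So there is a random variable $T\in[0,1]$ with $b(s)=\int_s^1P(T\le u)\,du$. It satisfies
$$E|T-t|=b(0)+(1-t)-2b(t)\le2\{G(t,t)+\eta\}\le2(\sigma+\eta).$$

   By (1), $EL_\varphi(T)=\int b\,d\varphi\le\Lambda(t)+\eta$. Also, $b\ge B(\cdot,t)-\eta$, and $d\varphi_0$ has mass at most $M$. By (8),
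$$EL_{\varphi_0}(T)=\int b\,d\varphi_0\ge\Lambda(t)-2M\sigma^{1+\beta}-M\eta .$$
   Subtracting gives $E\psi(T)\le2a$.

3. **Concavity excludes narrow peaks.** Let $\ell=12(\sigma+\eta)$. If $\ell>1/2$, the second claim follows from $|L_\varphi-L_{\varphi_0}|\le1$. If $\ell=0$, then $T=t$ and step 2 proves it.

   Otherwise, fix $x\in[0,1]$ and choose an interval $I\subset[0,1]$ of length $\ell$ with endpoint $x$. On $I$, the concave function $L_\varphi$ lies above its chord, while $L_{\varphi_0}$ is within $M\ell^{1+\beta}$ of its chord. Since $\psi\ge0$ at the other endpoint,
$$\psi(y)\ge(1-|y-x|/\ell)\,\psi(x)-M\ell^{1+\beta},\qquad y\in I .$$

   Apply step 2 at the point $t\in I$ with $|t-x|=\ell/3$. By Markov's inequality, $|T-t|\le\ell/3$ with probability at least $1/2$. On that event, $\psi(T)\ge\psi(x)/3-M\ell^{1+\beta}$. Since $\psi\ge0$ everywhere,
$$\psi(x)\le12a+3M\ell^{1+\beta}\le CM(\sigma^{1+\beta}+\eta).$$
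   This proves the second claim. The definition of $\sigma$ is symmetric, so the arguments of $B$ may be exchanged. ∎

### A.3 Main result

The following lemma covers both the population and the sample programs.

**Lemma A.2 (Bands).** Suppose Assumptions 1 and 2 hold. Let $B^-\ge0$, $\Lambda^\pm$ and $Q^\pm$ be bounded measurable functions, and define $\hat\theta_L$ and $\hat\theta_U$ from (5).

a. If $B^-\le B$, $\Lambda^-\le\Lambda\le\Lambda^+$ and $Q^-\le Q\le Q^+$, then $\hat\theta_L\le\theta_0\le\hat\theta_U$.

b. Suppose each of the five functions is uniformly within $\eta$ of its population counterpart, and the constraint sets are nonempty. If $m_0$ and $r_0$ are $(\beta,M)$-smooth, then $\hat\theta_U-\hat\theta_L\le CM^2(\sigma^{1+\beta}+\eta)$.

*Proof.* In part a, Lemma 1 shows that $m_0$ and $r_0$ are feasible. Thus $Q^-\le L_{r_0}\le R$. Integrating against $dm_0$ proves the claim, because $\theta_0=\int L_{r_0}\,dm_0$.

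In part b, $B^-\ge(B-\eta)_+$. Lemma A.1 therefore applies to $(m_0,m,\Lambda)$ for every feasible $m$. With the arguments of $B$ exchanged, it applies to $(r_0,r,Q)$ for every feasible $r$. Writing $e=CM(\sigma^{1+\beta}+\eta)$, we obtain
$$\|L_m-L_{m_0}\|_\infty\le e,\qquad R\le L_{r_0}+e,\qquad Q^-\ge L_{r_0}-e .$$

By (1), $\int L_{r_0}\,dm=\int L_m\,dr_0$. This is within $Me$ of $\int L_{m_0}\,dr_0=\theta_0$. Since $dm$ has mass at most one,
$$\hat\theta_U\le\theta_0+(M+1)e,\qquad \hat\theta_L\ge\theta_0-(M+1)e .\qquad∎$$

*Proof of Theorem 1.* Apply Lemma A.2 to the population functions, with $\eta=0$. ∎

*Proof of Corollary 1.* The proof that $r_0\in\mathcal R$ did not use monotonicity of $g_t$, so it remains valid with $V_Y$ in place of $V_Z$. Since $Y=q(V_Y)$, two applications of (6) give
$$E_-[Y1\{V_W>t\}]=\int m_0f_t\le L_{m_0}(t)=E_-[q(V_Y)1\{U>t\}]\le L_q(t).$$
Hence $m_0$ is feasible.

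Apply (8) to $q$, with the arguments of $B$ exchanged. It shows that the two ends of this display differ by at most $2M\sigma^{1+\beta}$. The same bound therefore holds for $\|L_m-L_{m_0}\|_\infty$ whenever $m$ is feasible. The rest of the proof of Lemma A.2 is unchanged. ∎

*Proof of Proposition 1.* Let $(U',e_1')$ be an independent copy of $(U,e_1)$, and hold $(U,e_1)$ fixed. Then
$$V_W-U\le\int_U^1P\{e_1'\le e_1-(u-U)\mid U'=u\}\,du\le|e_1|+\int_0^\infty\min(1,\delta^3/x^3)\,dx .$$
The last integral equals $3\delta/2$. The same bound holds for $U-V_W$, and likewise for $V_Z$. Hence $X=|V_W-U|+|V_Z-U|$ satisfies $E[X^3\mid U]\le(5\delta)^3$.

If $N_t\ne0$, then $t$ lies between $V_W$ and $V_Z$. In that case $|V_W-t|\le X$ and $|U-t|\le X$. By the identity in (7),
$$\int G(s,t)\,ds\le\int_0^1\min\Big\{5\delta,\frac{(5\delta)^3}{(u-t)^2}\Big\}\,du\le100\delta^2 .$$
The other integral in the definition of $\sigma^2$ is bounded in the same way. ∎

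## Appendix B: Non-identification proof

*Proof of Theorem 2.* The observed law and the effect are inner products of functions of $u$. We construct an isometry that preserves these inner products and creates flat pieces. We then hide additional confounding in those pieces.

1. **The isometry.** Divide $[0,1]$ into $\lceil11/\delta\rceil$ cells of equal length $\ell$, so that $\delta/12\le\ell\le\delta/11$. A function with a $1/\delta$-Lipschitz logarithm varies on each cell by a factor of at most $e^{1/11}<1.1$.

   Give each cell the coordinate $x\in[-1/2,1/2]$. Write $\varphi=a_0+a_1x+\varphi^\perp$, where $\varphi^\perp$ is orthogonal to $1$ and $x$. Define
$$\iota\varphi(x)=a_0+a_1\chi(x)+\sqrt2\,\varphi^\perp(2x)\,1\{|x|<\tfrac14\},\qquad 
\chi(x)=\begin{cases}\tfrac{2\sqrt2}{5}\,x,&|x|<\tfrac14,\\[2pt] \tfrac25\operatorname{sign}(x),&|x|\ge\tfrac14 .\end{cases}$$

   We have $\int\chi=0$ and $\int\chi^2=\frac1{300}+\frac2{25}=\frac1{12}=\int x^2$. The last term of $\iota\varphi$ has the same norm as $\varphi^\perp$. It is orthogonal to $1$ and $\chi$, because $\chi$ is linear on its support. Hence $\iota$ is a linear isometry of $L^2[0,1]$ with $\iota1=1$. Every $\iota\varphi$ is constant on the outer quarters of each cell.

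2. **Positivity is preserved.** Suppose $k\le\varphi\le1.1k$ on a cell. Then $a_0\ge k$, $|a_1|\le0.15k$ and $|\varphi^\perp|\le0.175k$. These bounds give $\iota\varphi\ge0.73k$. In particular, $\iota\varphi\ge\frac12\sup\varphi$ on the cell.

3. **Monotonicity is preserved, with slack.** Suppose $0<k\le d\varphi/dx\le1.1k$ on a cell. The coefficient $a_1=\int6(\frac14-x^2)\,\varphi'(x)\,dx$ is a weighted average of the derivative. So $\varphi^\perp$ is $(a_1/10)$-Lipschitz. It has mean zero, and hence $|\varphi^\perp|\le a_1/20$. Three facts follow.

   - On $|x|<1/4$, the slope of $\iota\varphi$ is at least $2\sqrt2\,a_1(\frac15-\frac1{10})>0$.
   - At $x=\pm1/4$, $\iota\varphi$ jumps upward by at least $a_1(\frac25-\frac{\sqrt2}{10}-\frac{\sqrt2}{20})>a_1/20$.
   - At the ends of the cell, $\iota\varphi(-\frac12)\ge\varphi(-\frac12)+a_1/20$ and $\iota\varphi(\frac12)\le\varphi(\frac12)-a_1/20$.

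   Thus $\iota$ maps each function in Definition 1b to a nondecreasing function with values in the original range.

4. **An equivalent model with flat pieces.** Apply $\iota$, in the variable $u$, to $p(w,y\mid u)$ and $p(z\mid u)$. The results are nonnegative by step 2. The value of $\iota\varphi$ at a point is a linear combination of cell integrals and one point evaluation. So $\iota$ commutes with integration over $(w,y)$ or $z$.

   The results are therefore probability densities. By step 3, they make $W$ and $Z$ stochastically increasing in $U$. The conditional mean of $Y$ is $\iota m_0$.

5. **Hidden confounding.** In each cell, let $\zeta=-1$ on $[\frac14,\frac38)$, let $\zeta=1$ on $[\frac38,\frac12]$, and let $\zeta=0$ elsewhere. Then $\zeta$ is orthogonal to the range of $\iota$, and $\int_0^1\zeta^2\,du=1/4$. Put $\lambda=c\ell/20$ and
$$\tilde m=\iota m_0+\lambda\zeta,\qquad \tilde r=\iota r_0+\lambda\zeta .$$
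   For both $m_0$ and $r_0$, we have $a_1\ge c\ell$ in every cell. The slack in step 3 shows that $\tilde m$ and $\tilde r$ are nondecreasing and stay in the original ranges. Also $\int\tilde r=1$.

   It remains to realize $\tilde m$ without changing the law of $W$. On the last quarter of a cell, $\iota p(w,y\mid u)$ equals a fixed density $\bar p(w,y)$. Under $\bar p$, let $\bar\mu(w)$ be the conditional mean of $Y$, and let $\bar v$ be the mean of $\{Y-\bar\mu(W)\}^2$. Step 2 and Definition 1c give $\bar v\ge c/2$. On this quarter, replace $\bar p$ by
$$\tilde p(w,y\mid u)=\bar p(w,y)\Big\{1+\frac{\lambda\zeta(u)}{\bar v}\big(y-\bar\mu(w)\big)\Big\}.$$
   Since $\lambda/\bar v\le\ell/10<1$, this is a density. It leaves the law of $W$ unchanged and shifts the mean of $Y$ by $\lambda\zeta(u)$. Elsewhere, set $\tilde p=\iota p$.

6. **The twin.** Below the cutoff, let $U$ be uniform. Given $U$, draw $(W,Y(0))$ from $\tilde p$ and, independently, $Z$ from $\iota p(z\mid u)$. Above the cutoff, draw $U$ from $\tilde r$ and $(W,Y(0))$ from $\tilde p$. Then draw $(Z,Y(1))$ from its original conditional law given $W$. Assumptions 1 and 2 hold.

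   The function $\zeta$ integrates to zero on each flat piece, and $\iota$ is an isometry. Therefore
$$\int\tilde p(w,y\mid u)\,\iota p(z\mid u)\,du=\int p(w,y\mid u)\,p(z\mid u)\,du,$$
$$\int\tilde r(u)\,\iota p(w\mid u)\,du=\int r_0(u)\,p(w\mid u)\,du .$$
   The observed laws thus agree on both sides of the cutoff. However,
$$\int\tilde m\tilde r=\theta_0+\lambda^2/4\ge\theta_0+(c\delta/480)^2 .$$
   Since $E_+Y$ is unchanged, the effect falls by at least this amount. ∎

## Appendix C: Inference proof

We use three standard facts. Let $X_i$ be independent, let $\omega$ be a fixed vector, and let $\mathcal G$ be a class of $[0,1]$-valued functions.

- **Bounded differences** (McDiarmid, 1989). Suppose changing $X_i$ changes a statistic by at most $|\omega_i|$. Then each one-sided deviation of size $x$ from its mean has probability at most $\exp(-2x^2/\|\omega\|_2^2)$.
- **Symmetrization** (van der Vaart and Wellner, 1996, Section 2.3). Let $\hat S=E_\xi\sup_g|\sum_i\xi_i\omega_ig(X_i)|$. Then $E\sup_g|\sum_i\omega_i\{g(X_i)-Eg(X_i)\}|\le2E\hat S$.
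- **Entropy bound** (same source, Corollary 2.2.8 and Theorem 2.6.7). If $\mathcal G$ is a union of two VC-subgraph classes, then $\hat S\le C\|\omega\|_2$, with $C$ depending only on their indices. This covers $\mathcal G_\pm$.

*Proof of Theorem 3.* Condition on $D_1,\dots,D_n$, and let
$$\varepsilon^*=\max_\pm\sup_{g\in\mathcal G_\pm}|\hat E_\pm g-E_\pm g| .$$

1. **Uniform error.** Taylor's theorem and the two constraints on the weights bound each bias by $\frac H2\sum_i|\omega_{i,\pm}|D_i^2$. On each side, apply the bounded differences inequality to the centered supremum and to $\hat S$, each at level $\alpha/4$. Together with symmetrization, this gives $P(\varepsilon^*\le\hat\varepsilon)\ge1-\alpha$.

2. **Estimated ranks.** The map $w\mapsto\hat E_-1\{W>w\}$ is a right-continuous step function that runs from $1$ to $0$. For $s>0$, it is at most $1-s$ at $\hat w(s)$, and exceeds $1-s$ to the left of that point. By continuity of $F_W$,
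$$|F_W(\hat w(s))-s|\le\varepsilon^* .$$
   This also holds at $s=0$, and likewise for $\hat z$.

   The functions $B$ and $\Lambda$ are 1-Lipschitz in each argument. Hence $|\hat B-B|\le3\varepsilon^*$ and $|\hat\Lambda-\Lambda|\le2\varepsilon^*$. Moreover, $|\hat Q(s)-Q(s')|\le\varepsilon^*$ for some $s'$ with $|s'-s|\le\varepsilon^*$.

3. **Coverage.** Suppose $\varepsilon^*\le\hat\varepsilon$. Step 2 and the monotonicity of $Q$ give the hypotheses of Lemma A.2a. Also $|\hat E_+Y-E_+Y|\le\hat\varepsilon$. Hence $\tau_0\in\mathrm{CI}$, which proves part a.

4. **Length.** If $r_0\le M$, then $Q$ is $M$-Lipschitz. By step 2, the hypothesis of Lemma A.2b holds with $\eta=3M(\hat\varepsilon+\varepsilon^*)$, whether or not $\varepsilon^*\le\hat\varepsilon$. Therefore
$$\operatorname{length}(\mathrm{CI})\le CM^3(\sigma^{1+\beta}+\hat\varepsilon+\varepsilon^*).$$

   In the rest of this step, constants may depend on the quantities listed in the theorem. By Bernstein's inequality, except with probability $Ce^{-nh/C}$, each window contains at most $Cnh$ observations and its local linear design matrix, scaled by $nh$ and written in terms of $D_i/h$, has eigenvalues bounded away from zero. On that event $|\omega_{i,\pm}|\le C/(nh)$. The entropy bound and symmetrization then give
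$$E[\hat\varepsilon+\varepsilon^*\mid D_1,\dots,D_n]\le C\{(nh)^{-1/2}+h^2\}\le Cn^{-2/5}.$$
   Off that event, the length is at most $2$. This proves part b. ∎

*Proof of Theorem 4.* The given model and its twin from Theorem 2 generate identical data, and both satisfy Assumptions 1–3. The interval therefore contains both effects with probability at least $1-2\alpha$. Its expected length is at least $(1-2\alpha)(c\delta/480)^2$.

For the other term, change the success probability of $Y(1)$ at $d\ge0$ to
$$\frac12+\frac{H(b-d)_+^3}{6b},\qquad b=c_1n^{-1/5}.$$
For small $c_1$, this model satisfies Assumptions 1–3, and its effect exceeds $\tau_0$ by $Hb^2/6$. The Kullback–Leibler divergence between the two samples is at most $CnH^2b^5=CH^2c_1^5$.

By Pinsker's inequality, $c_1$ can be chosen so that the total variation distance is at most $(1-2\alpha)/2$. Under the given model, the interval then contains both effects with probability at least $(1-2\alpha)/2$. Its expected length is at least $(1-2\alpha)Hb^2/12$. Averaging the two lower bounds completes the proof. ∎

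*Proof of Corollary 2.* Each of $W/\kappa$ and $Z/\kappa$ has a conditional mean with slope at least one. Each deviates from that mean by an error with conditional third absolute moment at most $\{C/(\kappa\sqrt K)\}^3$. Rescaling does not change ranks, so Proposition 1 gives $\sigma^2\le C/(\kappa^2K)$. Apply Theorem 3b with $\beta=1$. ∎
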